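\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ed}{\stackrel{d}{=}}

\begin{document}
\title{A Representation of Exchangeable Random Measures in Every Dimension by Poisson Directed Acyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all separately or jointly exchangeable random measures on Euclidean rectangles of any dimension. Kallenberg treated the plane in 1990 and posed the higher-dimensional case as an open problem. Our representation uses a random directed acyclic graph in which every finite downward-closed set carries a uniform variable and gives rise to Poisson processes of new vertices. We also give a necessary and sufficient condition for the representing series to be locally finite, and we describe the sampling limits of sparse uniform hypergraphs.

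\medskip\noindent
Key words: Exchangeable random measure, DAG-exchangeability, Kallenberg representation, Graphex, Sparse hypergraph
\end{abstract}

\section{Introduction}

In \cite{Kal90}, Kallenberg classified the random measures on the quadrant whose law is unchanged when both coordinates are rearranged by the same map preserving Lebesgue measure $\lambda$. The atoms of such a measure are of three kinds. Some sit at pairs of points of a Poisson process on the line, with weights of Aldous--Hoover form. Some join a point of that process to a leaf that is used nowhere else. The rest come from a Poisson process in the plane. This theorem later became the foundation of the theory of sparse exchangeable graphs \cite{CF,VR,BCCH}.

The definition makes sense in any dimension. A locally finite random measure $\xi$ on $\R_+^d$ is \textbf{jointly exchangeable} if its image under $\varphi\times\dots\times\varphi$ has the law of $\xi$ for every $\lambda$-preserving map $\varphi$ of $\R_+$. It is \textbf{separately exchangeable} if a different map may be used in each coordinate. Among the open problems closing \cite{Kal08}, Kallenberg asks for representations of separately or jointly exchangeable random measures on Euclidean rectangles of dimension $d\ge3$.

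In this work we solve that problem. The form of the answer comes from Jung, Lee, Staton and Yang \cite{JLSY}. They describe the nesting of the indices of an array by a directed acyclic graph (DAG), and they represent the array using one independent variable for each downward-closed set of indices. For a random measure no DAG is given. We show that one is always present: the coordinates of every atom form a downward-closed set in the following random DAG.

\begin{defi}\label{def:dag}
The \textbf{Poisson DAG} consists of vertices $v$, each with a \textbf{position} $\tau_v\in\R_+$ and a finite \textbf{closure} containing $v$. A finite set of vertices is \textbf{closed} if it contains the closure of each of its elements. We start with no vertices, and at stage $n=0,1,2,\dots$ we do two things, each time with fresh independent randomness.
\begin{enumerate}
\item For each closed set $C$ with $k=n-|C|\ge1$, run a unit rate Poisson process on $\R_+^k\times\R_+$. Each of its points $(t_1,\dots,t_k,\vartheta)$ creates a \textbf{block} $b=(v_1,\dots,v_k)$ of new vertices. They have positions $t_1,\dots,t_k$ and common closure $C\cup b$. We put $\vartheta_b=\vartheta$.
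\item Give each closed set $A$ with $|A|=n$ a $[0,1]$-uniform variable $U_A$.
\end{enumerate}
\end{defi}

Draw an edge to each block from every block in the set $C$ over which it was created. The closed sets are then the finite downward-closed unions of blocks. Almost surely all positions are distinct, and so are all the $\vartheta_b$.

\begin{defi}
A \textbf{closed tuple} $a=(a_1,\dots,a_m)$, $m\ge0$, lists a closed set without repetition. Its \textbf{shape} records which indices form blocks, their order within each block, and the edges between these blocks. Its \textbf{type} is
\[
\tp(a)=\bigl(\text{shape of }a,\ (\vartheta_b:b\subseteq a\text{ a block}),\ (U_C:C\subseteq a\text{ closed})\bigr),
\]
where $b$ and $C$ are referred to by their sets of indices. The type does not include the positions $\tau_a=(\tau_{a_1},\dots,\tau_{a_m})$.
\end{defi}

The types of a given length form a finite union of Euclidean rectangles, one for each shape, and we give them Lebesgue measure.

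Mass can also be spread over lines, planes and so on. A \textbf{pattern} $p$ is a partition of $[d]=\{1,\dots,d\}$ in which each part is declared \textbf{atomic} or \textbf{diffuse}. We order the parts by their least elements. Suppose that $p$ has $m$ atomic and $l$ diffuse parts, and let $x\in\R_+^m$. We write $\mu_{p,x}$ for the image of $\delta_x\otimes\lambda^l$ under the map that gives each coordinate the value of its part.

\begin{thm}\label{thm:joint}
A locally finite random measure $\xi$ on $\R_+^d$ is jointly exchangeable if and only if there are measurable functions $f_p\ge0$ such that
\begin{equation}\label{eq:joint}
\xi\ed\sum_p\sum_a f_p(\tp(a))\,\mu_{p,\tau_a}.
\end{equation}
Here $p$ runs over the patterns, and $a$ over the closed tuples with one entry for each atomic part of $p$.
\end{thm}

We prove more. Theorem~\ref{thm:main} allows any grouping of the coordinates, including separate exchangeability, and any mixture of finite and infinite sides. Theorem~\ref{thm:finite} says exactly which functions $f_p$ give a locally finite sum.

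The closest earlier work is the planar theory of \cite{Kal90} and \cite[Ch.~9]{Kal05}, which grew out of questions of Aldous \cite{Ald85}. Its convergence criterion was corrected in \cite{BCDS}. We know of no earlier representation on $\R_+^d$ for any $d\ge3$. For discrete arrays, all dimensions have long been understood \cite{Hoo,Ald81}, and nested index sets are treated in \cite{AP,JLSY,Lee}. Those theorems do not apply directly here, because the index set is itself random and its positions may be dense in $\R_+$.

From \cite{JLSY} we take the indexing by closed sets, and the plan of representing all lower-order data at once before adding the top level. The auxiliary negative half-line and the contraction argument in Section~\ref{sec:proof} come from the classical proofs for arrays \cite{Ald85,Kal05}. The recognition of conditionally Poisson processes from their conditional intensities goes back to Mecke, Papangelou and Kallenberg; see \cite{Kal17}. Theorem~\ref{thm:finite} is in the spirit of the recursive criteria for multiple Poisson integrals in \cite{KS}.

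After the application below, Section~\ref{sec:ex} gives examples. Section~\ref{sec:main} states the general result and reduces it to a statement about point configurations, which is proved in Section~\ref{sec:proof}. The appendices contain the proof of the convergence criterion and some supporting lemmas.

\subsection{Applications to Sparse Hypergraphs}

Let $H$ be a finite $d$-uniform hypergraph with $e$ edges. For $r\le e^{1/d}$, let $H[r]$ be the unlabelled hypergraph obtained by keeping each vertex independently with probability $re^{-1/d}$ and then deleting isolated vertices. Its expected number of edges is $r^d$, however sparse $H$ is. For graphs, the limits of these samples were identified in \cite{BCCV}.

\begin{cor}
Every sequence of finite $d$-uniform hypergraphs whose numbers of edges tend to infinity has a subsequence $(H_n)$ with the following property. There is a $\{0,1\}$-valued function $f$ on the types of length $d$, invariant under reordering and with $\int f\le d!$, such that for every $r>0$ the sample $H_n[r]$ converges in law to the hypergraph formed by the closed $d$-sets with positions in $[0,r)$ and $f=1$.
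\end{cor}

\begin{proof}
Only finitely many hypergraphs without isolated vertices have a given number of edges. Hence the samples are tight, and along a subsequence they converge for all integers $r$. Give the vertices of the limit independent uniform positions in $[0,r)$, and put a unit mass at each ordering of each edge. Thinning a sample gives the sample at a lower rate, so these point processes are consistent under restriction and describe the limits for all real $r$. They define a point process on $\R_+^d$ whose law is invariant under permutations of dyadic intervals. The proof of Theorem~\ref{thm:joint} uses no other invariance, so the process has the form \eqref{eq:joint}. It is simple, symmetric and avoids the diagonals. By Lemma~\ref{lem:campbell}(a), up to null sets only one $f_p$ is nonzero, and it is symmetric and $\{0,1\}$-valued. The same lemma and Fatou's lemma bound its integral.
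\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
We first recover the known cases. Write $\alpha=U_\emptyset$.
\begin{itemize}
\item[(a)] \emph{The line.} The closed singletons form a Poisson process $(\tau_v,\vartheta_v)$. Formula \eqref{eq:joint} reads $\gamma(\alpha)\lambda+\sum_vf(\alpha,\vartheta_v,U_{\{v\}})\delta_{\tau_v}$, which describes a mixture of subordinators.
\item[(b)] \emph{The plane.} Patterns without atomic parts give multiples of $\lambda^2$ and of Lebesgue measure on the diagonal. Patterns with one atomic part give multiples of $\delta_{\tau_v}\otimes\lambda$, $\lambda\otimes\delta_{\tau_v}$ and $\delta_{(\tau_v,\tau_v)}$. A closed pair consists of two unrelated vertices, of a vertex and a second vertex created over it, or of one block of size two. These are Kallenberg's three kinds of atoms, known for graphs as the graphon, star and dust parts.
\end{itemize}
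\end{example}

\begin{example}
Up to reordering, closed triples have nine shapes. We draw only the covering edges and enclose the larger blocks in brackets:
\[
\begin{array}{lll}
u\quad v\quad w\qquad & u\to v\quad w\qquad & u\to v\to w\\
v\leftarrow u\to w & u\to w\leftarrow v & [uvw]\\
{[uv]}\quad w & [uv]\to w & u\to[vw].
\end{array}
\]
\begin{itemize}
\item[(a)] \emph{Private graphs.} In $v\leftarrow u\to w$, each vertex $u$ has its own Poisson population, with its own weighted graph on it. This is a sparse analogue of the sequences of random matrices in \cite{JLSY}.
\item[(b)] \emph{Leaves on pairs.} In $u\to w\leftarrow v$, each pair of first-stage vertices has its own leaves.
\item[(c)] \emph{Inseparable pairs.} In $[uv]\ w$, the points $u$ and $v$ occur only together, and the pair interacts with first-stage vertices $w$ as a row of an array interacts with the columns.
\end{itemize}
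\end{example}

\section{Main Result}\label{sec:main}

Give each coordinate $i\in[d]$ a \textbf{colour} $\chi(i)$. Each colour $c$ is either \textbf{long}, with $T_c=\R_+$, or \textbf{short}, with $T_c=[0,1)$. A locally finite random measure on $\prod_iT_{\chi(i)}$ is \textbf{exchangeable} if its law is invariant under $\prod_i\varphi_{\chi(i)}$ for all $\lambda$-preserving maps $\varphi_c$ of $T_c$. Locally finite means finite on bounded sets. One colour gives joint exchangeability, and $d$ colours give separate exchangeability.

The parts of a pattern must now be monochromatic. The vertices of the Poisson DAG receive long colours: in Definition~\ref{def:dag} we run one Poisson process for each $k$-tuple of long colours, and shapes record the colours. Finally, take independent $[0,1)$-uniform variables $\sigma_{C,c,j}$, for closed $C$, short $c$ and $j\in\N$.

\begin{thm}\label{thm:main}
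A locally finite random measure $\xi$ on $\prod_iT_{\chi(i)}$ is exchangeable if and only if there are measurable functions $f_p\ge0$ such that
\begin{equation}\label{eq:main}
\xi\ed\sum_p\sum_a\sum_e f_p(\tp(a),e)\,\mu_{p,(\tau_a,\sigma_e)}.
\end{equation}
Here $a$ runs over the closed tuples with one vertex, of the matching colour, for each long atomic part of $p$. The tuple $e$ consists of distinct triples $(C,c,j)$, one of the matching colour for each short atomic part, where $C$ is a closed subset of $a$ referred to by its indices.
\end{thm}

Theorem~\ref{thm:joint} is the case of one long colour. If all colours are short, the only closed set is $\emptyset$, and each colour has a single sequence of uniform points.

To state the convergence criterion, let $A$ be a closed set enumerated by $a$. Let $G(B)\ge0$ be a measurable function of the type of a closed set $B\supseteq A$ and of the place of $A$ in it, not depending on the enumeration of $B$. Put
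\[
\mathcal IG(A)=\sum_{l\ge0}\frac1{l!}\int G .
\]
The $l$-th integral runs over the types of closed tuples $(a,v_1,\dots,v_l)$ that restrict to $\tp(a)$. That is, we sum over shapes and integrate the new $\vartheta$'s and $U$'s against Lebesgue measure. The term $l=0$ is $G(A)$.

Let $F(A)$ be the sum of $f_p(\tp(a),e)$ over all $p$, all $e$ and all enumerations $a$ of $A$ that occur in \eqref{eq:main}. We define $M(A)\in[0,\infty]$ by downward recursion on $|A|$, calling $A$ \textbf{heavy} when $M(A)>1$. For $|A|>d$ put $M(A)=0$. Otherwise put
\[
M(A)=F(A)+\mathcal IG_A(A),
\]
where
\[
G_A(B)=\begin{cases}
0&\text{if $B=A$, or some closed $C$ with $A\subsetneq C\subsetneq B$ is heavy,}\\
1&\text{otherwise, if $B$ is heavy,}\\
F(B)&\text{in all remaining cases.}
\end{cases}
\]

\begin{thm}\label{thm:finite}
The series in \eqref{eq:main} is almost surely locally finite if and only if $M<\infty$ for almost every type of each length $0,\dots,d$.
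\end{thm}

\begin{example}
Let $d=2$ and let $W:\R_+^2\to[0,1]$ be symmetric. Suppose $F(\{u,v\})=1\{U_{\{u,v\}}\le W(\vartheta_u,\vartheta_v)\}$ for unrelated $u,v$, and $F=0$ otherwise. With $D(s)=\int W(s,t)\,dt$ we get $M(\{u\})=D(\vartheta_u)$ and
\[
M(\emptyset)=\lambda\{D>1\}+\tfrac12\iint W(s,t)\,1\{D(s)\le1,\ D(t)\le1\}\,ds\,dt .
\]
Their finiteness is the familiar planar condition.
\end{example}

\subsection{Configurations Induced by Random Measures}

We first replace the measure by a countable object. Let $T$ be a disjoint union of intervals $T_c$, so that a point of $T$ has a position and a colour. Let $S$ be a Borel space with measurable subsets $S_n\uparrow S$, and let $o\notin S$ be a null symbol.

\begin{defi}
A \textbf{configuration of order $d$} is a map $z$ from the tuples of at most $d$ distinct points of $T$, including the empty tuple, to $S\cup\{o\}$. We require that for each $n$ only finitely many tuples with positions in $[-n,n]$ have values in $S_n$. A set is \textbf{active} if $z\ne o$ on one of its enumerations. A \textbf{site} is a point of an active set.

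A random configuration is \textbf{exchangeable} if its law is invariant under permutations of finitely many dyadic intervals of equal length, in each colour separately.
\end{defi}

We identify $z$ with the counting measure on $\{(x,z(x)):z(x)\ne o\}$, so the configurations form a Borel space. Throughout, we use the standard fact that the atoms of a finite or s-finite kernel can be enumerated measurably \cite[Ch.~1]{Kal17}.

\begin{lem}\label{lem:move}
Let $Z$ be an exchangeable configuration. Let each $W_c\subseteq T_c$ be empty or a bounded half-open interval with integer endpoints. The law of $Z$ is unchanged if every site in $W_c$ is moved to a uniform position in $W_c$, independently over all sites and colours.
\end{lem}

\begin{proof}
Let $\Phi_j$ permute the dyadic intervals of length $2^{-j}$ in each $W_c$ uniformly at random, independently over colours and independently of $Z$. Finitely many distinct points eventually lie in distinct intervals. Hence:
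\begin{equation}\label{eq:mix}
\parbox{0.82\linewidth}{the images under $\Phi_j$ of finitely many distinct points of $\bigsqcup_cW_c$ converge in law to independent uniform points.}
\end{equation}
Let $g(x,s)\ge0$ be bounded and continuous in $x$, and suppose that it vanishes unless $s\in S_n$ and $x$ has positions in $[-n,n]$, for some $n$. Given $Z$, the sum $\sum_xg(x,(\Phi_jZ)(x))$ is a continuous function of the images of finitely many sites. So the Laplace functional of $\Phi_jZ$ at $g$, which equals that of $Z$, converges to that of the moved configuration. These functionals determine the law.
\end{proof}

Now let $\xi$ be a locally finite measure on $\prod_iT_{\chi(i)}$. Let $\Delta_c$ be the countable set of $t$ such that $\xi\{x_i=t\}>0$ for some $i$ of colour $c$. Each point of the rectangle has a pattern: two coordinates lie in the same part if they have the same colour and value, and a part of colour $c$ is atomic if its value is in $\Delta_c$. Let $\xi_{p,x}$ be the restriction of $\xi$ to the points with pattern $p$ and atomic values $x$. Let $w_p(x)$ be its mass on the set where all diffuse values are less than $1$.

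\begin{lem}\label{lem:form}
If $\xi$ is exchangeable, then $\xi=\sum_p\sum_xw_p(x)\mu_{p,x}$ almost surely.
\end{lem}

\begin{proof}
The measures $\mu_{p,x}$, where entries of $x$ of equal colour are distinct, are mutually singular. If $\xi$ is a countable combination of them, its coefficients are the $w_p(x)$. So being such a combination is a measurable property, and it suffices to prove it for the restriction of $\xi$ to each $[0,n)^d$. Replace $\xi$ by this restriction, and take $\Phi_j$ as above with $W_c=T_c\cap[0,n)$.

Condition on $\xi$. A piece $\xi_{p,x}$ is described by a finite measure $\nu$ on the diffuse values. It has atomless marginals and gives no mass to coincidences between values of one colour. Thus for $\nu\otimes\nu$-almost every pair, all values of one colour are distinct. Let $g$ be bounded and continuous, and let $m$ be the total mass of $\nu$ times the Lebesgue average of $g$. By \eqref{eq:mix}, the first two moments of $\int g\circ\Phi_j\,d\nu$ converge to $m$ and $m^2$. So $\Phi_j\nu$ converges weakly in probability to a multiple of Lebesgue measure.

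Apply \eqref{eq:mix} also to the atomic values. Since the masses of the pieces are summable, $\Phi_j\xi$ converges in law to a combination of the required form. Unconditionally $\Phi_j\xi\ed\xi$, which proves the lemma.
\end{proof}

For a measurable function $f$ from types to $S\cup\{o\}$, let $Z_f$ take the value $f(\tp(a))$ at the coloured positions of each closed tuple $a$ of length at most $d$, and the value $o$ elsewhere. It depends only on the stages up to $d$.

\begin{prop}\label{prop:conf}
Suppose that all colours are long. Every exchangeable configuration of order $d$ has the law of $Z_f$ for some measurable $f$.
\end{prop}

The \textbf{canonical order} of a closed set lists its blocks by increasing $\vartheta_b$, each in its own order. It can be read off from the type of any enumeration. We now show that the proposition implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
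Applying measure-preserving maps to all $\tau$'s and $\sigma$'s preserves their joint law with the types. The same maps carry $\mu_{p,x}$ to $\mu_{p,\varphi(x)}$. So the right side of \eqref{eq:main} is exchangeable.

Conversely, let $\xi$ be exchangeable. Split the atomic values in Lemma~\ref{lem:form} into long ones $x$ and short ones $s$, and put
\[
Z(x)=\Bigl(\sum_sw_p(x,s)\delta_s\Bigr)_p ,
\]
where $p$ runs over the patterns whose long atomic parts have the colours of $x$. This is a vector of finite atomic measures. Take $o$ to be zero, and let $S_n$ consist of the vectors of total mass at least $1/n$. Then $Z$ is an exchangeable configuration on the long colours, and it determines $\xi$. By Proposition~\ref{prop:conf} we may assume $Z=Z_f$. If there are no short colours, we are done.

Otherwise we must assign each short point to a closed set. For closed $A$, let $H(A)$ be the countable set of coloured short points occurring in the values of $Z_f$ on the enumerations of $A$. Put
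\[
D(A)=\bigl\{s:\ \mathcal I\bigl(1\{s\in H(\cdot)\}\bigr)(A)>0\bigr\}.
\]
This is the set of atoms of an s-finite kernel. It is therefore countable, it depends measurably on the type, and it contains $H(A)$. We claim that almost surely
\begin{equation}\label{eq:owner}
D(A)\cap D(A')\subseteq D(A\cap A')\qquad\text{for all closed }A,A'.
\end{equation}
By Lemma~\ref{lem:campbell}(a), it suffices to check this for almost every type of $A\cup A'$. The types of $A$ and $A'$ share only the coordinates of $C=A\cap A'$. Fix the type of $A$ and a point $s\in D(A)\setminus D(C)$. An extension of $A'$ is an extension of $C$. So by Fubini's theorem, $s\notin D(A')$ for almost every choice of the remaining coordinates of $A'$. As $D(A)$ is countable, \eqref{eq:owner} follows.

Thus each point of $\bigcup_AD(A)$ lies in $D(C)$ for a least closed set $C$. List the points of colour $c$ in $D(C)\setminus\bigcup_{C'\subsetneq C}D(C')$ without repetition as $s_{C,c,j}$, using measurable functions of the type of $C$ in canonical order. Distinct triples give distinct points, and every point of $H(A)$ is $s_{C,c,j}$ for some $C\subseteq A$. So $\xi$ has the form \eqref{eq:main} with $s$ in place of $\sigma$, where $f_p=0$ on unused triples.

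Finally, the weights $(w_p)$ form an exchangeable configuration on all the colours. Apply Lemma~\ref{lem:move} to it, with $W_c=[0,1)$ for short colours and $W_c=\emptyset$ for long ones. This replaces $s$ by $\sigma$ without changing the law.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

It remains to prove Proposition~\ref{prop:conf}. All colours are long in this section. A point is said to lie in $W\subseteq\R$ if its position does, and unit intervals have integer endpoints.

\medskip\noindent\textbf{Overview of the proof of Proposition~\ref{prop:conf}}\medskip

We use induction on $d$. Extend the configuration to the whole line, and record how each set of fewer than $d$ positive points interacts with the negative half-line. This gives a configuration of order $d-1$, the shadow, to which the inductive hypothesis applies. A positive $d$-set may be covered by active sets of the shadow. It is then closed, and we show that its value needs only one new uniform variable. If an active $d$-set is not covered, we show that its uncovered points occur in no other active set. They form a new block, and such blocks arrive as Poisson processes over the covered parts. The main work is to prove that these conditional laws depend only on the shadow inside the set in question. We do this by regarding the points of that set as roots and moving everything else into the negative half-line.

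\medskip

Let $Z$ be exchangeable of order $d\ge1$. Transport it by a bijection between the unit intervals of $\R_+$ and those of $\R$. The result is exchangeable, and its restriction to $\R_+$ has the original law. So we assume that $Z$ lives on $\R$, and we represent its restriction to $\R_+$. Put $\R_-=(-\infty,0)$.

Let $x$ be a tuple of $m\le d$ distinct points, with positions $t(x)$. The \textbf{rooted configuration} $Z^x$ is obtained by renaming $x_j$ as an abstract \textbf{root} $j\in[m]$. It remembers the colour of $x_j$ but not its position. For a rooted configuration $\rho$ we use the following notation.
\begin{center}
\begin{tabular}{l|l}
Symbol & Object\\\hline
$\rho|W$ & restriction to tuples whose non-root entries lie in $W$\\
$\rho^-$ & $\rho|\R_-$\\
$y(\rho)$ & for $m=d$: the root colours, and the values on the orderings of $[d]$\\
$\check\rho$ & for $m=d$: $\rho$ with these values erased; for $m<d$: $\rho$ itself
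\end{tabular}
\end{center}
We call $\rho$ \textbf{anchored} if every root is a site of $\rho^-$.

The \textbf{shadow} $Z'$ is defined on tuples $x$ in $\R_+$ of length less than $d$. Its value $Z'(x)$ is the restriction of $(Z^x)^-$ to the tuples containing all the roots, or $o$ if none of these has a non-null value. Let $S'_n$ consist of those values in which some tuple with non-root entries in $[-n,0)$ has a value in $S_n$. Then $Z'$ is an exchangeable configuration of order $d-1$ on $\R_+$. It determines all values of $Z$ except those on $d$-tuples in $\R_+$, and it does not depend on the latter.

For a tuple $x$ in $\R_+$ of length at most $d$, put $\beta(x)=(\check Z^x)^-$. This is determined by the colours of $x$ and the values of $Z'$ on subtuples of $x$. We call $x$, and the set it enumerates, \textbf{covered} if that set is a union of active sets of $Z'$. The empty set is covered. Note that $x$ is covered if and only if $\check Z^x$ is anchored.

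Let $N$ be the point process of active, uncovered $d$-sets in $\R_+$, each marked by the values of $Z$ on its enumerations. The next two lemmas give the conditional law of $Z$ given $Z'$. The kernels in them are equivariant under reordering, so the choice of enumerations does not matter.

\begin{lem}\label{lem:covered}
There is a probability kernel $\kappa$ with the following property. Given $(Z',N)$, the values of $Z$ on distinct covered $d$-sets are independent, and $y(Z^x)$ has law $\kappa(\beta(x),\cdot)$ for each covered $d$-tuple $x$.
\end{lem}

\begin{lem}\label{lem:new}
There are s-finite kernels $\nu_0,\dots,\nu_{d-1}$ such that, given $Z'$, the process $N$ has the law of the following superposition. For each covered set of size $r<d$, choose an enumeration $x$ and put $k=d-r$. Independently for each such set, run a Poisson process of pairs $(u,y)$, $u\in\R_+^k$, with intensity
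\[
\frac1{k!}\,du\;\nu_r(\beta(x),dy).
\]
Each pair contributes the $d$-tuple with positions $(t(x),u)$ and with the colours and values given by $y$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
A configuration of order $0$ is one random element of a Borel space, so it has the law of some $f(U_\emptyset)$. For $d\ge1$, the inductive hypothesis lets us realize the shadow as $Z_{f'}$, using the stages up to $d-1$. Its active sets are closed. Since unions of closed sets are closed, all covered sets are closed. Whether a closed tuple is covered is a function of its type, and so is $\beta$.

By Lemma~\ref{lem:kernel}(b), choose a measurable $g$ such that $g(\beta,U)$ has law $\kappa(\beta,\cdot)$ for uniform $U$. For each $r<d$ and each $k$-tuple $\gamma$ of colours, $k=d-r$, choose a measurable $g_\gamma$ such that $g_\gamma(\beta,\cdot)$ maps Lebesgue measure on $\R_+$, apart from mass sent to $o$, to the part of $\nu_r(\beta,\cdot)/k!$ on which the last $k$ colours are $\gamma$.

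Now use stage $d$, listing covered sets in canonical order.
\begin{itemize}
\item A covered $d$-set $A$ receives the values $g(\beta(A),U_A)$.
\item If a block $b$ with colours $\gamma$ is created at stage $d$ over a covered set $C$, then $(C,b)$ receives the values $g_\gamma(\beta(C),\vartheta_b)$.
\item All other $d$-sets receive $o$.
\end{itemize}
The first two cases are disjoint, because covered sets contain no vertex of stage $d$. Values on shorter tuples are read off from $Z_{f'}$. Every value assigned to a closed tuple is a function of its type. The randomness of stage $d$ is fresh, so Lemmas~\ref{lem:covered} and~\ref{lem:new} show that the result has the law of the restriction of $Z$ to $\R_+$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:covered} and~\ref{lem:new}}

For $m\le d$, define a measure on configurations with $m$ roots by
\[
Q_m=\E\sum_x1\{t(x)\in[0,1)^m\}\,\delta_{Z^x},
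\]
where $x$ runs over the $m$-tuples of distinct sites. It is usually infinite, while $Q_0$ is the law of $Z$. For all measurable $F\ge0$,
\begin{equation}\label{eq:palm}
\E\sum_xF(t(x),Z^x)=\int_{\R^m}dt\int F(t,\rho)\,Q_m(d\rho).
\end{equation}
To see this, move the sites in $[-n,n)$ as in Lemma~\ref{lem:move}. The new positions of any $m$ of them are uniform and independent of the new configuration rooted at them. So over $[-n,n)^m$ the measure on the left is a product with Lebesgue measure as first factor. Let $n\to\infty$.

It follows that $Q_m$ is invariant under finite permutations of unit intervals, acting on the non-root points of all colours. It is also invariant under permutations of the roots.

Let $E_{n,L}$ be the event that $\rho|[-n,0)$ has at most $L$ tuples with values in $S_n$, and that every root occurs in one of them. Using \eqref{eq:palm} with $t\in[-n,0)^m$ gives
\[
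n^mQ_m(E_{n,L})\le(dL)^m .
\]
These countably many events cover the anchored configurations. Also, $\check\rho\in E_{n,L}$ implies $\rho\in E_{n,L+d!}$. Hence $Q_m$ is $\sigma$-finite on the $\sigma$-field of $\rho^-$ where $\rho$ is anchored, and on that of $\check\rho^-$ where $\check\rho$ is anchored. In particular, the conditional distributions below exist.

\begin{lem}\label{lem:compress}
Let $J$ be empty or a unit interval in $\R_+$.
\begin{itemize}
\item[(a)] Under $Q_m$, on the event that $\check\rho$ is anchored, $\rho|(\R_-\cup J)$ and $\check\rho|(\R\setminus J)$ are conditionally independent given $\check\rho^-$.
\item[(b)] For $Q_m$-almost every anchored $\rho$ and every active set $B$ of $\rho$, some active set of $\rho^-$ contains exactly the same roots as $B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be $Q_m$ conditioned on $\{\check\rho\in E_{n,L}\}$ for (a), and on $\{\rho\in E_{n,L}\}$ for (b). It suffices to argue under each such $P$; in (a), note that the conditioning event is determined by $\check\rho^-$. The probability measure $P$ is invariant under finite permutations of the unit intervals outside $[-n,0)$.

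For $l\ge n$, choose a bijection $\theta:\R_-\cup J\to\R$ that translates unit intervals and fixes $[-l,0)\cup J$ pointwise. On every bounded set, $\theta^{-1}$ agrees with one of the permutations just mentioned. Hence, under $P$,
\begin{equation}\label{eq:compress}
\theta\bigl(\rho|(\R_-\cup J)\bigr)\ed\rho .
\end{equation}
If $h$ is a bounded function of $\rho|([-l,0)\cup J)$, this gives
\[
\bigl(h,\theta(\check\rho^-)\bigr)\ed\bigl(h,\check\rho|(\R\setminus J)\bigr).
\]
So the conditional expectations of $h$ given $\check\rho^-$ and given $\check\rho|(\R\setminus J)$ have the same $L^2$ norm. The first $\sigma$-field is contained in the second, so they are equal. Letting $l\to\infty$ proves (a).

For (b), take $J=\emptyset$ and fix a set of roots. If $\rho^-$ has an active set with exactly these roots, then so does $\rho$. By \eqref{eq:compress} the two events have the same probability, so they agree almost surely.
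\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:covered}]
On the event that $\check\rho$ is anchored, let $\kappa$ be the conditional distribution of $y(\rho)$ given $\check\rho^-$ under $Q_d$. Averaging over permutations of the roots makes it equivariant. By Lemma~\ref{lem:compress}(a) with $J=\emptyset$, it is also the conditional distribution given $\check\rho$. So \eqref{eq:palm} yields
\[
\E\sum_xF\bigl(t(x),\check Z^x,y(Z^x)\bigr)
=\E\sum_x\int F\bigl(t(x),\check Z^x,y\bigr)\,\kappa(\beta(x),dy),
\]
where $x$ runs over the covered $d$-tuples in $\R_+$.

Choose one enumeration of each covered $d$-set, and list them as $x^1,x^2,\dots$, measurably in $Z'$. The pair $(t(x),\check Z^x)$ determines $x$ and all of $Z$ except the values on the orderings of $x$. In particular it determines $Z'$, so we may restrict both sums to $x=x^j$. Thus $y(Z^{x^j})$ has conditional law $\kappa(\beta(x^j),\cdot)$ given $Z'$, $N$ and the values on all other covered sets. This law is a function of $Z'$, and the conditional independence follows.
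\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:new}]
Fix $r<d$ and put $k=d-r$. Let $\Gamma_r$ be the event that the root set $[d]$ is active and that the roots which are sites of $\check\rho^-$ are exactly $1,\dots,r$. For each point of $N$ there is a unique $r$ for which some enumeration $x$ has $Z^x\in\Gamma_r$, and there are then $r!\,k!$ such enumerations.

\emph{Step 1: the last $k$ roots occur nowhere else.} On $\Gamma_r$ the configuration $\rho$ is anchored, because $[d]$ is active. Suppose that an active set $B\ne[d]$ contains a root $j>r$. Since $|B|\le d$, it misses some root. By Lemma~\ref{lem:compress}(b), outside a null set an active set of $\rho^-$ has the same roots as $B$. That set is active in $\check\rho^-$, which contradicts the definition of $\Gamma_r$.

So almost everywhere on $\Gamma_r$, the configuration $\rho$ is equivalent to a pair $(y,\eta)$. Here $y=y(\rho)$, and $\eta$ is $\check\rho$ regarded as having only the first $r$ roots. This $\eta$ is anchored. Let $R$ be the image of the restriction of $Q_d$ to $\Gamma_r$ under $\rho\mapsto(y,\eta)$. It is $\sigma$-finite on the $\sigma$-field of $(y,\eta^-)$, since this pair determines $\rho^-$.

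\emph{Step 2: factorization.} Let $Q$ be the restriction of $Q_r$ to anchored configurations. We claim that
\begin{equation}\label{eq:factor}
R(dy,d\eta)=Q(d\eta)\,\nu_r(\eta^-,dy)
\end{equation}
for an s-finite kernel $\nu_r$.

Let $J\subseteq\R_+$ be a unit interval, and write $J^c=\R\setminus J$. For anchored $\eta$ with $r$ roots, put
\[
N_J(\eta)=\sum_v1\{\eta^v\in\Gamma_r\}\,\delta_{y(\eta^v)}.
\]
Here $v$ runs over the $k$-tuples of distinct non-root sites in $J$, and $\eta^v$ is obtained by making them the last $k$ roots. The measure $N_J(\eta)$ is a function of $\eta|(\R_-\cup J)$. Let $J'$ be another unit interval. For $F\ge0$ consider
\[
\E\sum_{x\text{ in }J'}\ \sum_{v\text{ in }J}1\{Z^{(x,v)}\in\Gamma_r\}\,F\bigl(y(Z^{(x,v)}),Z^x|J^c\bigr),
\]
with $x$ of length $r$ and $v$ of length $k$. Removing the points of $v$ does not change the restriction to $J^c$. So evaluating this by \eqref{eq:palm}, first with $m=d$ and then with $m=r$, gives
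\begin{equation}\label{eq:twice}
\int F(y,\eta|J^c)\,R(dy,d\eta)=\int Q(d\eta)\int F(y,\eta|J^c)\,N_J(\eta)(dy).
\end{equation}
In particular, the $\eta^-$-marginal of $R$ is absolutely continuous with respect to that of $Q$. By Lemma~\ref{lem:kernel}(a), there is a kernel $\nu_r$ for which \eqref{eq:factor} holds on the $\sigma$-field of $(y,\eta^-)$.

Now take $F=F_1(y,\eta^-)F_2(\eta|J^c)$, with $F_1,F_2\ge0$. Let $\bar F_2(\eta^-)$ be the conditional expectation of $F_2$ given $\eta^-$ under $Q$. By Lemma~\ref{lem:compress}(a), we may replace $F_2$ by $\bar F_2$ on the right of \eqref{eq:twice}. Hence
\[
\int F_1F_2\,dR=\int F_1\bar F_2\,dR
=\int F_1\bar F_2\,d(Q\otimes\nu_r)=\int F_1F_2\,d(Q\otimes\nu_r).
\]
Taking $J=[j,j+1)$, the two sides of \eqref{eq:factor} agree on the $\sigma$-field of $(y,\eta|(-\infty,j))$ for every $j\ge0$. These $\sigma$-fields increase and generate the whole $\sigma$-field, and the measures are $\sigma$-finite on the first of them. This proves \eqref{eq:factor}. By averaging, we make $\nu_r$ equivariant under permutations of the first $r$ roots and invariant under permutations of the last $k$.

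\emph{Step 3: the Mecke equation.} Let $\Lambda$, a function of $Z'$, be the intensity of the superposition in the statement. For $t\in\R_+^r$, place the roots of $\eta$ at the positions $t$. Let $Z'_{t,\eta}$ and $N_{t,\eta}$ be the shadow and the process of uncovered sets of the resulting configuration. Let $q_{t,u,y}$ be the marked set with positions $(t,u)$ and with colours and values $y$. Erasing one point of $N$ from $Z$ changes neither $Z'$ nor the other points of $N$. So \eqref{eq:palm} and Step 1 give
\begin{multline*}
\E\sum_{q\in N}F(q,Z',N-\delta_q)\\
=\sum_{r<d}\frac1{r!\,k!}\int_{\R_+^r}dt\int_{\R_+^k}du\int F\bigl(q_{t,u,y},Z'_{t,\eta},N_{t,\eta}\bigr)\,R(dy,d\eta),
\end{multline*}
where $k$ and $R$ depend on $r$. Insert \eqref{eq:factor}, and apply \eqref{eq:palm} with $m=r$. The right side becomes
\[
\sum_{r<d}\frac1{r!\,k!}\,\E\sum_x\int_{\R_+^k}du\int F\bigl(q_{t(x),u,y},Z',N\bigr)\,\nu_r(\beta(x),dy),
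\]
where $x$ runs over the covered $r$-tuples in $\R_+$. Each covered set has $r!$ enumerations, so this equals $\E\int F(q,Z',N)\,\Lambda(dq)$. By Lemma~\ref{lem:mecke}, $N$ is conditionally Poisson with intensity $\Lambda$ given $Z'$.
\end{proof}

\appendix

\section{Proof of the Convergence Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathcal A_n$ be the family of closed sets with all positions in $[0,n)$. The series \eqref{eq:main} is locally finite if and only if
\begin{equation}\label{eq:sum}
\sum_{B\in\mathcal A_n}F(B)<\infty\qquad\text{for all }n\ge1.
\end{equation}
Note that $0\le G_A\le1$, since $F(B)\le M(B)\le1$ when $B$ is not heavy.

\emph{Sufficiency.} Suppose $M<\infty$ almost everywhere. Choose a symmetric function $h>0$ on the types of length at most $d$ with $\int hM<\infty$. By Lemma~\ref{lem:campbell}(a), the sum of $h(A)G_A(B)$ over $A\subseteq B$ in $\mathcal A_n$, $|A|\le d$, has finite mean. So almost surely $F(A)$ and $\sum_BG_A(B)$ are finite for every $A\in\mathcal A_n$. Let $V_A$ be the sum of $F(B)$ over all $B\supseteq A$ in $\mathcal A_n$. Then
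\[
V_A\le F(A)+\sum_BG_A(B)+\sum_CV_C,
\]
where $C$ runs over the minimal heavy proper supersets of $A$ in $\mathcal A_n$. Each of these has $G_A(C)=1$, so there are finitely many. Downward induction on $|A|$ gives $V_\emptyset<\infty$.

\emph{Necessity.} Condition on the positions and types of the sets in $\mathcal A_n$. For $A\in\mathcal A_n$ put
\[
X_A=F(A)+\sum_BG_A(B),
\]
where $B\supseteq A$ is closed and $B\setminus A$ has positions in $[n,n+1)$. Let $G$ be a truncation of $G_A$, with $0\le G\le G_A$ and $m=\mathcal IG(A)<\infty$. If $C\supsetneq A$ is closed, then $\mathcal IG(C)\le2$. Indeed $G(C)\le1$. On proper extensions of $C$, the function $G$ vanishes if $C$ is heavy, and otherwise $G\le G_C$ with $\mathcal IG_C(C)\le1$. By Lemma~\ref{lem:campbell}(b), the sum $\sum_BG(B)$ therefore has mean $m$ and variance at most $2^{d+1}m$.

Let $G$ increase to $G_A$. The Chebyshev and Paley--Zygmund inequalities give the following, with $\delta=1/(4+2^{d+3})$.
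\begin{itemize}
\item[(i)] If $M(A)=\infty$, then $X_A=\infty$ almost surely.
\item[(ii)] If $A$ is heavy, then $X_A>1/2$ with conditional probability at least $\delta$.
\end{itemize}

Assume that \eqref{eq:sum} holds almost surely. We show by downward induction on $j$ that each $\mathcal A_n$ almost surely contains only finitely many heavy sets of size $j$. There are none for $j>d$. A set $B$ in the sum defining $X_A$ determines $A$ as its part in $[0,n)$. Hence
\[
\sum_{A\in\mathcal A_n,\ |A|=j}X_A\le\sum_{B\in\mathcal A_{n+1}}F(B)+\#\{B\in\mathcal A_{n+1}\text{ heavy}:|B|>j\}<\infty .
\]
Suppose infinitely many of these $A$ were heavy. By (ii) and Fatou's lemma, infinitely many $X_A$ would exceed $1/2$ with conditional probability at least $\delta$. This contradiction completes the induction.

In particular all $X_A$ are finite. By (i), almost surely $M(A)<\infty$ for every closed $A$. By Lemma~\ref{lem:campbell}(a), $M<\infty$ almost everywhere.
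\end{proof}

\section{Supplementary Results}

\begin{lem}\label{lem:campbell}
The Poisson DAG has the following properties.
\begin{itemize}
\item[(a)] For measurable $h\ge0$, we have $\E\sum_ah(\tau_a,\tp(a))=\iint h(t,\omega)\,dt\,d\omega$, where $a$ runs over the closed tuples of a given length.
\item[(b)] Condition on the positions and types of the sets in $\mathcal A_n$, and let $A\in\mathcal A_n$. Let $X$ be the sum of $G(B)$ over the closed $B\supseteq A$ such that $B\setminus A$ has positions in $[n,n+1)$. Then $\E X=\mathcal IG(A)$ and $\E X^2=\mathcal I\tilde G(A)$, where
\[
\tilde G(B)=G(B)\sum_{C\text{ closed},\ A\subseteq C\subseteq B}\mathcal IG(C).
\]
\end{itemize}
\end{lem}

\begin{proof}
For (a), fix a shape and integrate out the stages from the last to the first. At each stage, the required blocks are distinct points of conditionally independent unit rate Poisson processes, whose factorial moment measures are Lebesgue. The required $U_C$ are independent and uniform.

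For (b), the sets in $\mathcal A_n$ use only the variables $U_C$ with $C\in\mathcal A_n$ and the Poisson points over such $C$ with all positions in $[0,n)$. Poisson processes on disjoint regions are independent. So we may build this part first, and then the rest stage by stage with fresh randomness. The computation in (a) gives $\E X$. For $\E X^2$, sort the pairs $(B,B')$ by $C=B\cap B'$ and apply that computation to $B\cup B'$. Its shapes correspond to the pairs of shapes of $B$ and $B'$ that agree on $C$. The types of $B$ and $B'$ share exactly the coordinates of $C$, and the remaining uniform coordinates of the union integrate to $1$.
\end{proof}

An s-finite kernel is a countable sum of finite kernels. All spaces below are Borel.

\begin{lem}\label{lem:kernel}
\leavevmode
\begin{itemize}
\item[(a)] Let $R$ be a $\sigma$-finite measure on a product space whose first marginal is absolutely continuous with respect to a $\sigma$-finite measure $Q$. Then $R=Q\otimes\nu$ for an s-finite kernel $\nu$, unique $Q$-almost everywhere.
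\item[(b)] A probability kernel $\kappa(\beta,\cdot)$ is the image of $\lambda$ on $[0,1]$ under $g(\beta,\cdot)$ for a jointly measurable $g$. An s-finite kernel is likewise the image of $\lambda$ on $\R_+$, apart from mass sent to an added point $o$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), multiply $R$ by a strictly positive integrable function, disintegrate the resulting finite measure, and divide again. The first assertion of (b) is the usual coding lemma \cite[Lemma 3.22]{Kal02}. For the second, write the kernel as a countable sum of subprobability kernels and code each on its own unit interval.
\end{proof}

\begin{lem}\label{lem:mecke}
Let $N$ be a point process that is almost surely finite on each of a sequence of sets $B_n$ covering its space. Let $Y$ be a random element and $\Lambda=\Lambda(Y,\cdot)$ an s-finite kernel. If
\[
\E\sum_{q\in N}F(q,Y,N-\delta_q)=\E\int F(q,Y,N)\,\Lambda(dq)
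\]
for all measurable $F\ge0$, then given $Y$ the process $N$ is Poisson with intensity $\Lambda$.
\end{lem}

\begin{proof}
For constant $Y$ this is Mecke's characterization of the Poisson process \cite[Theorem 4.1]{LP}. In general the left side defines a $\sigma$-finite measure, since it gives mass at most $j+1$ to the triples $(q,y,N')$ with $q\in B_n$ and $N'(B_n)\le j$. Disintegrate both sides over the law of $Y$. By the uniqueness in Lemma~\ref{lem:kernel}(a), the identity holds for almost every conditional law.
\end{proof}

\end{document}
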